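# Refilling a Superfluid Josephson Junction Chain: A Solvable Circuit Model for Negative Differential Conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a circuit model for the refilling of a depleted site in a chain of two-dimensional Bose condensates. The c-field study of Begg, Davis, and Reeves [Phys. Rev. Lett. **132**, 103402 (2024)] restricted negative differential conductivity (NDC) in such a chain to the early stages of weakly coupled filling, and left open whether a reduced description exists. For flat-bottomed layers with weak tunnelling and weak interactions, we obtain the DC current in closed form and show that it decreases strictly with bias at any fixed temperatures and phase. The model closes on three variables: the filling, the phase across the site, and the temperature of the site. The phase locks to $\pi$ long before the site fills, and the remaining equations are solved by quadrature. A nearly empty site refills in a time $t_f\simeq1.13\,\hbar\mu/(J^2\sqrt{\tilde g})$, with no fitted parameters. For harmonic layers we obtain the zero-temperature current, which also shows NDC throughout. The results are asymptotic and assume local equilibrium. The original experiment lies outside their quantitative range.

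*Introduction —* Atomtronics aims to build circuits from ultracold gases [1]. Designing such a circuit requires a relation between current and bias for each element, ideally one that follows from the microscopic Hamiltonian. Elements with NDC are of particular interest, since in electronics they underlie switches and oscillators.

Labouvie *et al.* [2] reported NDC in a stack of pancake-shaped condensates coupled by tunnelling $J$. They emptied one site and found that the refilling current initially grew as the bias fell. The observations were described with effective single-particle and few-mode models [2–5].

Begg, Davis, and Reeves [6] then reproduced the data with c-field simulations of the full chain. They found a filling time $t_f\propto J^{-1.82(3)}$, and a current that accelerates in individual runs. They also found a strong dependence on the phase difference across the empty site, except at small $J$. They concluded that NDC is a valid description only at weak coupling and early times. Whether the dynamics reduce to a lumped model in the atom numbers and phases was left as an open problem. Subsequent work showed numerically that a dark soliton controls the related lossy chain [7], building on Ref. [8].

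The mechanism we use has a longer history. Pair creation of excitations damps a self-trapped junction [9] and destabilizes coupled elongated condensates [10]. Hipolito and Polkovnikov [11] identified the resonance and its growth rate for two 1D gases, and Batini *et al.* [12] classified the pair processes. A $1/V$ current caused by damped Josephson-like oscillations is known in quantum Hall bilayers [13]. In contrast, condensates joined end-on have an ohmic normal current [14]. To our knowledge, no current law or solution for the refilling of the multimode chain has been derived.

In this Letter we construct the lumped model in a controlled limit and solve it. We show that *i)* the current has a closed form and exhibits NDC at every filling; *ii)* it depends on the phase even at weak coupling, but the phase relaxes to $\pi$ in a time $\propto J^{-3/2}$; *iii)* the model does not close on number and phase alone, but does so once one temperature is added; and *iv)* the filling time scales as $J^{-2}$, with an explicit coefficient.

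*Model —* Setting $\hbar=k_B=1$, we consider

$$
H=\sum_j\int d^2x\Big[\psi_j^\dagger\Big(-\frac{\nabla^2}{2m}+V\Big)\psi_j+\frac g2\psi_j^{\dagger2}\psi_j^2-J\big(\psi_j^\dagger\psi_{j+1}+\text{h.c.}\big)\Big].\tag{1}
$$

Reference [6] simulates the classical-field form of Eq. (1) with harmonic $V$. Its opposite sign of $J$ is removed by $\psi_j\to(-1)^j\psi_j$. We first take large uniform layers, $V=0$, as realized in box traps [15].

The two half-chains are long reservoirs, or leads, with density $n$, chemical potential $\mu=gn$, and temperature $T_R$. The central site has density $\nu n$, chemical potential $\mu_0=\nu\mu$, and temperature $T_0$. The bias is $\Delta=\mu(1-\nu)$, and $\varphi$ is the phase difference between sites $\pm1$.

The small parameter is $\tilde g=mg$. Excitations with energy of order $\mu$ are damped at a rate $\Gamma\sim\tilde g\mu$ or faster [16]. We work at fixed $0<\nu<1$, with

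$$
J\ll\tilde g\mu,\qquad \frac{\tilde g\,T_{0,R}}{\mu}\ln\frac\mu J\ll1.\tag{2}
$$

The first condition makes collisions faster than tunnelling, and we accordingly assume that each layer is in local equilibrium. The second keeps the layers deep in the Bogoliubov regime. Both hold during the refilling if $\tilde g\to0$ with $J/\mu=\tilde g^{\,p}$ and $p>1$. All results are the leading terms in this limit, and the Supplemental Material gives the derivations.

*Results —* At first order in $J$, each link to the central site carries only an AC Josephson current of frequency $\Delta$. A DC current requires the energy $\Delta$ released by each atom to be absorbed. Because tunnelling conserves in-plane momentum, the leading process creates two excitations with momenta $\pm\mathbf k$.

The pair can be shared between the central site and a lead ($W_\times$), lie in the central site ($W_0$), or lie in a lead ($W_R$). The current per unit area is

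$$
I=2W_\times+W_0+2W_R,\tag{3}
$$

with

$$
\begin{aligned}
W_\times&=\frac{mJ^2}{16}\,\frac{1+\nu}{1-\nu}\Big[\coth\frac{E_0}{2T_0}+\coth\frac{E_R}{2T_R}\Big],\\
W_0&=2mJ^2(1+\cos\varphi)\,a(y_0)\coth\frac{\Delta}{4T_0},\\
W_R&=mJ^2a(y_R)\coth\frac{\Delta}{4T_R}.
\end{aligned}\tag{4}
$$

The shared pair has energies

$$
E_0=\Delta\,\frac{1+3\nu}{4(1+\nu)},\qquad E_R=\Delta\,\frac{3+\nu}{4(1+\nu)},\tag{5}
$$

and the remaining quantities are

$$
a(y)=\frac{1+2\sinh y}{2\,|\sinh2y|\,(1+e^{-y})^2},\qquad \sinh y_0=\frac{1-\nu}{2\nu},\qquad \sinh y_R=-\frac{1-\nu}{2}.\tag{6}
$$

At zero temperature the current is due entirely to quantum fluctuations. It then depends only on $\nu$ and $\varphi$, and the interaction strength drops out.

The current (3) satisfies

$$
\frac{\partial I}{\partial\Delta}\Big|_{\mu,T_0,T_R,\varphi}<0\qquad\text{for all }0<\nu<1,\tag{7}
$$

so there is no ohmic branch. At small bias,

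$$
I\simeq\frac{mJ^2\mu}{4\Delta}(4+\cos\varphi)\quad(T_0=T_R=0),\qquad
I\simeq\frac{mJ^2\mu T_0}{\Delta^2}(2+\cos\varphi)\quad(T_0\gg\mu,T_R).\tag{8}
$$

The phase-dependent term is of the same order in $J$ as the rest of the current. It vanishes as $\nu\to0$, where $a(y_0)\simeq\nu$, but it is not removed by lowering $J$.

To close the model we need the evolution of $T_0$ and $\varphi$. The excitations heat the central site. In addition, virtual tunnelling through that site couples the leads as a $\pi$ junction, and the leads damp the phase by radiating axial sound. These effects give

$$
n\dot\nu=I,\qquad T_0\dot s_0=2E_0W_\times+\Delta W_0,\qquad \dot\varphi=\frac{\omega_p^3}{\Delta^2}\sin\varphi.\tag{9}
$$

Here $s_0(\mu_0,T_0)$ is the entropy per area of the Bogoliubov gas, and $\omega_p=\sqrt{2J\mu}$. Equations (3)–(6) and (9) are the circuit model.

The phase equation has the Adler form [17]. At fixed $\Delta$, the quantity $\tan(\varphi/2)$ grows exponentially on the time scale $\tau_\varphi=\Delta^2/\omega_p^3\propto J^{-3/2}$. We find below that $\tau_\varphi/t_f\sim\sqrt{\tilde gJ/\mu}\to0$. Any fixed nonzero initial phase therefore locks to $\pi$ before an appreciable number of atoms has moved. This is a lossless counterpart, with an explicit rate, of the instability toward a dark soliton found in Ref. [8].

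After locking, $W_0=0$. Since heating only increases the current, the refilling follows a single curve $I(\nu)$ with NDC along its whole length.

We now solve for this curve, starting from $T_0=0$ and filling $\nu_i$, with cold leads. The site heats to $T_0\sim\mu/\sqrt{\tilde g}\gg\mu$, while remaining far below its superfluid transition at $T\sim\mu/\tilde g$. The solution is

$$
T_0^2=\frac{3\mu^2}{\pi\tilde g}\big[q(\nu)-q(\nu_i)\big],\qquad q(\nu)=5\nu-\tfrac32\nu^2-4\ln(1+\nu),\tag{10}
$$

$$
t(\nu)=\frac{\mu}{J^2}\sqrt{\frac{\pi}{3\tilde g}}\int_{\nu_i}^{\nu}\frac{(1-x)^2(1+3x)\,dx}{(1+x)^2\sqrt{q(x)-q(\nu_i)}}.\tag{11}
$$

Following Refs. [2,6], we define $t_f=t(2/3)$. For $\nu_i\to0$ the integral is approximately $1.10$, and restoring $\hbar$ gives

$$
t_f\simeq1.13\,\frac{\hbar\mu}{J^2\sqrt{\tilde g}}.\tag{12}
$$

Equation (11) converges as $\nu\to1$, to a time $t_*$. Near this time $\Delta\propto(t_*-t)^{1/3}$. The DC current thus accelerates as $(t_*-t)^{-2/3}$, while the Josephson oscillation in each link chirps downward as $(t_*-t)^{1/3}$.

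The current is proportional to $T_0$, which by Eq. (10) depends on $\nu_i$. Two runs that reach the same $\nu$ and $\varphi$ from different initial fillings therefore carry different currents at leading order. No equation for the current in terms of number and phase alone can describe both.

Finally, consider harmonic layers, $V=\tfrac12m\omega_r^2r^2$, with central chemical potentials $\mu$ and $\mu_0$. Let every site be in its ground state, with $\Delta$ and $\mu_0$ large compared with $\epsilon_e=(\mu\omega_r^2)^{1/3}$. Averaged over the level spacing, the total current is

$$
\dot N_0=\frac{2\pi}{m\omega_r^2}\int_0^\mu dV\,I(\nu_V)+\frac{8\pi^2\kappa^2J^2\epsilon_e}{\tilde g\,\omega_r^2}(1+\cos\varphi),\qquad \nu_V=\frac{\max(\mu_0-V,0)}{\mu-V}.\tag{13}
$$

Here $I$ is Eq. (3) at zero temperature, and $\kappa$ is the pure number defined in Eq. (S10). The second term comes from the edge of the leads and is independent of the bias. Since $\nu_V$ increases with $\mu_0$, Eq. (7) implies NDC for harmonic layers as well.

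*Discussion —* The model displays several features seen in the simulations of Ref. [6]: an accelerating current with no ohmic branch, chirped oscillations, a filling exponent near two, and insensitivity to the initial phase at small $J$. It also changes their interpretation in the regime (2). NDC persists to late times in a site that is condensed throughout. The DC current is the dissipative part of the AC Josephson effect, amplified by self-heating as in hot-carrier devices [18]. The initial phase is forgotten because $\varphi$ is a fast variable, although the current depends on it.

The derivation also identifies the scale that defines weak coupling. A resonant pair of modes becomes parametrically unstable when $J$ is comparable to $\Gamma$ [Eq. (S5)]. Beyond this threshold, the modes no longer support a stationary current at fixed bias within the linearized theory.

We do not obtain a quantitative theory of the experiment [2]. It has harmonic layers, $\tilde g\approx0.2$, and $\mu\approx7\omega_r$. Applied to those numbers, the flat-trap result (12) exceeds the simulated filling time by a factor of about twenty. Harmonic layers have the edge current in Eq. (13) and, once heated, a thermal cloud that tunnels outside the condensates. We have not solved the heated harmonic problem. The ten-site leads of Ref. [6] are also too short to act as transmission lines.

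*Conclusions —* We have derived and solved a lumped model of a multimode bosonic Josephson chain that includes quantum fluctuations. In the weakly coupled limit with uniform layers, this settles the reduction problem posed in Ref. [6]: a closed model exists, and it needs a temperature in addition to number and phase. A stack of box-trapped layers could test the current law (3), the locking to $\pi$, and the scaling $t_f\propto J^{-2}\tilde g^{-1/2}$.

## References

[1] L. Amico *et al.*, AVS Quantum Sci. **3**, 039201 (2021).
[2] R. Labouvie, B. Santra, S. Heun, S. Wimberger, and H. Ott, Phys. Rev. Lett. **115**, 050601 (2015).
[3] M. K. Olsen and J. F. Corney, Phys. Rev. A **94**, 033605 (2016).
[4] D. Fischer and S. Wimberger, Ann. Phys. (Berlin) **529**, 1600327 (2017).
[5] C. Mink, A. Pelster, J. Benary, H. Ott, and M. Fleischhauer, SciPost Phys. **12**, 051 (2022).
[6] S. E. Begg, M. J. Davis, and M. T. Reeves, Phys. Rev. Lett. **132**, 103402 (2024); arXiv:2307.14590.
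[7] R. Ceulemans, S. E. Begg, M. J. Davis, and M. Wouters, arXiv:2509.25707.
[8] R. Ceulemans and M. Wouters, Phys. Rev. A **108**, 013314 (2023).
[9] I. Zapata, F. Sols, and A. J. Leggett, Phys. Rev. A **67**, 021603(R) (2003).
[10] I. Bouchoule, Eur. Phys. J. D **35**, 147 (2005).
[11] R. Hipolito and A. Polkovnikov, Phys. Rev. A **81**, 013621 (2010).
[12] L. Batini, S. Erne, J. Schmiedmayer, and J. Berges, arXiv:2410.10543.
[13] R. L. Jack, D. K. K. Lee, and N. R. Cooper, Phys. Rev. Lett. **93**, 126803 (2004).
[14] F. Meier and W. Zwerger, Phys. Rev. A **64**, 033610 (2001).
[15] J. L. Ville *et al.*, Phys. Rev. Lett. **121**, 145301 (2018).
[16] M.-C. Chung and A. B. Bhattacherjee, New J. Phys. **11**, 123012 (2009).
[17] R. Adler, Proc. IRE **34**, 351 (1946).
[18] A. F. Volkov and S. M. Kogan, Sov. Phys. Usp. **11**, 881 (1969).
[19] C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003).
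[20] F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

---

# Supplemental Material

We first derive the current and prove that it is monotonic. We then obtain the phase equation, solve the refilling dynamics, and treat harmonic confinement. The last section estimates the neglected terms.

## Derivation of the current

### Fluctuation Hamiltonian

Write $\psi_j=e^{i\theta_j}(\sqrt{n_j}+\delta\psi_j)$, and let $c_{j\mathbf k}$ be the Fourier components of $\delta\psi_j$ with $\mathbf k\ne0$. Define $\vartheta_{lj}=\theta_l-\theta_j$. The uniform fields obey

$$
\dot n_j=-2J\sum_{l=j\pm1}\sqrt{n_jn_l}\sin\vartheta_{lj},\qquad
\dot\theta_j=-gn_j+J\sum_{l=j\pm1}\sqrt{n_l/n_j}\cos\vartheta_{lj}.\tag{S1}
$$

With $\epsilon=k^2/2m$, the quadratic Hamiltonian is

$$
H_2=\sum_{j,\mathbf k}\Big[(\epsilon+2gn_j+\dot\theta_j)c^\dagger_{j\mathbf k}c_{j\mathbf k}+\frac{gn_j}{2}\big(c^\dagger_{j\mathbf k}c^\dagger_{j,-\mathbf k}+\text{h.c.}\big)-J\big(e^{i\vartheta_{j+1,j}}c^\dagger_{j\mathbf k}c_{j+1,\mathbf k}+\text{h.c.}\big)\Big].\tag{S2}
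$$

At $J=0$ it is diagonalized by $c_{j\mathbf k}=u_jb_{j\mathbf k}-v_jb^\dagger_{j,-\mathbf k}$, where

$$
E_j=\sqrt{\epsilon(\epsilon+2\mu_j)},\qquad u_j^2,\,v_j^2=\frac{\epsilon+\mu_j\pm E_j}{2E_j},\qquad 2u_jv_j=\frac{\mu_j}{E_j}.
$$

Consider a link $(j,l)$ that contains the central site, and put $\Delta_j=\mu_l-\mu_j=\pm\Delta$. To lowest order $\dot\vartheta_{lj}=-\Delta_j$. Integrating Eq. (S1), the link modulates $gn_j$ by

$$
\delta_2=-\frac{2J\sqrt{\mu_j\mu_l}}{\Delta_j}\cos\vartheta_{lj}.
$$

It therefore modulates the coefficient of $c_j^\dagger c_j$ by $\delta_1=\delta_2+J\sqrt{\mu_l/\mu_j}\cos\vartheta_{lj}$. The resulting coefficient of $b^\dagger_{j\mathbf k}b^\dagger_{j,-\mathbf k}$, counting each pair once, is

$$
(u_j^2+v_j^2)\delta_2-2u_jv_j\delta_1=-\frac{J\sqrt{\mu_j\mu_l}}{E_j}\Big(1+\frac{2\epsilon}{\Delta_j}\Big)\cos\vartheta_{lj}.\tag{S3}
$$

For $l=\pm1$, the hopping term in Eq. (S2) also contains

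$$
Ju_0v_l\,e^{i\vartheta_{l0}}\,b^\dagger_{0\mathbf k}b^\dagger_{l,-\mathbf k},\tag{S4}
$$

which is resonant when $E_0+E_l=\Delta$.

No other transition is resonant at first order in $J$:

- Terms $b_0^\dagger b_l$ require $|E_l-E_0|=\Delta$. This is impossible because $0<\partial E_j/\partial\mu_j=\epsilon/E_j<1$.
- Modulated terms $b_j^\dagger b_j$ cause no transitions.
- A single excitation must have $\mathbf k=0$. Such modes are axial phonons of the leads, with frequencies up to approximately $2\omega_p\ll\Delta$.

Every resonant creation amplitude carries the factor $e^{i\vartheta_{l0}}$, which moves one atom from a lead to the central site. The current therefore equals the net rate of pair creation.

### Rate for one pair of modes

Let two modes have pair amplitude $M$ and detuning $\delta$. Let collisions relax their occupations $f_\alpha,f_\beta$ to the Bose values $\bar f_\alpha,\bar f_\beta$ at rates $\Gamma_\alpha,\Gamma_\beta$. With $\gamma=(\Gamma_\alpha+\Gamma_\beta)/2$, the amplitude $C=\langle b_\alpha b_\beta\rangle$ obeys

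$$
\dot C=-(i\delta+\gamma)C-iM(1+f_\alpha+f_\beta).
$$

The stationary pair rate is then $R=2|M|^2\gamma(1+f_\alpha+f_\beta)/(\delta^2+\gamma^2)$, with $f_{\alpha,\beta}=\bar f_{\alpha,\beta}+R/\Gamma_{\alpha,\beta}$. Solving for $R$ and integrating over the detuning gives

$$
\int R\,d\delta=\frac{2\pi|M|^2(1+\bar f_\alpha+\bar f_\beta)}{\sqrt{1-4|M|^2/\Gamma_\alpha\Gamma_\beta}}.\tag{S5}
$$

Since $M=O(J)$, condition (2) reduces this to the golden rule, and the damping rates drop out. Using $d^2k/(2\pi)^2=m\,d\epsilon/2\pi$, the rate per area is

$$
W=\sigma\,\frac{m|M|^2(1+\bar f_\alpha+\bar f_\beta)}{d(E_\alpha+E_\beta)/d\epsilon},\tag{S6}
$$

evaluated on resonance. Here $\sigma=1/2$ for a pair within one layer, and $\sigma=1$ otherwise.

### Shared pairs

Let $\Sigma=\mu+\mu_0$. Dividing $E_R^2-E_0^2=2\epsilon\Delta$ by $E_R+E_0=\Delta$ gives $E_{R,0}=\Delta/2\pm\epsilon$. Substituting into $E_0^2=\epsilon(\epsilon+2\mu_0)$ gives $\epsilon=\Delta^2/4\Sigma$, and hence Eq. (5).

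It follows that $\epsilon+\mu_0+E_0=\epsilon+\mu-E_R=\Sigma/2$, so

$$
|M|^2=J^2u_0^2v_R^2=\frac{J^2\Sigma^2}{16E_0E_R},\qquad
\frac{d(E_0+E_R)}{d\epsilon}=\frac{\epsilon+\mu_0}{E_0}+\frac{\epsilon+\mu}{E_R}=\frac{\Sigma\Delta}{2E_0E_R}.
$$

Equation (S6) gives $W_\times=(mJ^2\Sigma/8\Delta)(1+\bar f_0+\bar f_R)$, which is the first line of Eq. (4). The two leads produce distinct final states, so their rates add.

### Pairs within one layer

Set $\Delta_j=2\mu_j\sinh y$. On resonance, $E_j=\mu_j|\sinh y|$ and $\epsilon=\mu_j(\cosh y-1)$. Also $\mu_l/\mu_j=1+2\sinh y$ and $1+2\epsilon/\Delta_j=2/(1+e^{-y})$. The resonant half of the cosine in Eq. (S3) then gives

$$
|M|^2=\frac{J^2(1+2\sinh y)}{\sinh^2y\,(1+e^{-y})^2}.
$$

Since $d(2E_j)/d\epsilon=2|\coth y|$, Eq. (S6) yields $W=mJ^2a(y)\coth(\Delta/4T_j)$. For a lead this is $W_R$. On the central site the amplitudes from the two links add coherently. This multiplies the rate by $|1+e^{i\varphi}|^2=2(1+\cos\varphi)$ and gives $W_0$.

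As a check, take a single link at zero temperature with $\Delta\ll\mu$. The three rates sum to $(\frac14+\frac18+\frac18)mJ^2\mu/\Delta$. Independently, expand the phase-only coupling $-2Jn\cos(\vartheta+\delta\vartheta)$ with $\langle|\delta\vartheta_{\mathbf k}|^2\rangle=\mu/nE$. This gives $|M|=J\mu/E$, and Eq. (S6) gives the same total, $mJ^2\mu/2\Delta$.

## Proof of negative differential conductivity

Each term in Eq. (4) has the form $B\coth(E/2T)$. At fixed $T$,

$$
d\ln\Big[B\coth\frac{E}{2T}\Big]=(1-\lambda)\,d\ln B+\lambda\,d\ln\frac BE,\qquad \lambda=\frac{E/T}{\sinh(E/T)}\in[0,1).
$$

It therefore suffices to show that $B$ and $B/E$ both increase with $\nu$.

For $W_\times$, the factor $B\propto(1+\nu)/(1-\nu)$ is increasing, and

$$
\frac{d}{d\nu}\ln\frac{B}{E_0}=\frac4{1-\nu^2}-\frac3{1+3\nu}>0,\qquad
\frac{d}{d\nu}\ln\frac{B}{E_R}=\frac4{1-\nu^2}-\frac1{3+\nu}>0.
$$

For $W_0$ and $W_R$, the energy $E=\Delta/2$ decreases with $\nu$, so we need only show that $a$ increases. We have

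$$
\frac{d\ln a}{dy}=-\frac{\coth y}{1+2\sinh y}-\tanh y+\frac2{1+e^y}.\tag{S7}
$$

At $y=y_R<0$ we have $1+2\sinh y=\nu>0$, so all three terms are positive. Since $y_R$ increases with $\nu$, so does $a(y_R)$.

At $y=y_0>0$, the inequality of arithmetic and geometric means bounds the sum of the first two terms above by $-2/\sqrt{1+2\sinh y}$. Because $(1+e^y)^2>1+2\sinh y$, Eq. (S7) is negative. Since $y_0$ decreases with $\nu$, the factor $a(y_0)$ increases. This proves Eq. (7).

The result extends to a refilling trajectory at constant $\varphi$ and $T_R$. By Eq. (9), both $\nu$ and $s_0$ increase in time. The entropy increases with $T_0$ and decreases with $\mu_0$, since every excitation energy grows with $\mu_0$. Hence $T_0$ increases as well. The current is increasing in both $\nu$ and $T_0$, so it grows as the bias falls.

## Phase dynamics

Let $\chi_j=\sqrt{n_j}e^{i\theta_j}$. The leads drive the central site with

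$$
-J(\chi_{-1}+\chi_1)=Fe^{-i\mu t}.
$$

Write $\chi_0=e^{-i\mu_0t}(\sqrt{n_0}+A_+e^{-i\Delta t}+A_-e^{i\Delta t})$. The linearized mean-field equation gives

$$
\Delta A_+=\mu_0(A_++A_-^*)+F,\qquad -\Delta A_-^*=\mu_0(A_++A_-^*).
$$

Thus $A_++A_-^*=F/\Delta$ and $A_+=F\mu/\Delta^2$. Only the $A_+$ component oscillates at the frequency of the leads.

Inserting this component into the equation for $i\dot\chi_{\pm1}$ adds the term $J_2(\chi_{-1}+\chi_1)$, with $J_2=J^2\mu/\Delta^2$. Its sign is opposite to that of the hopping in Eq. (1). With $\varphi=\theta_1-\theta_{-1}$, it injects the currents

$$
i_{\mp1}=\pm2J_2n\sin\varphi\tag{S8}
$$

into the ends of the two leads.

Within a lead, linearizing Eq. (S1) for $J\ll\mu$ gives

$$
\dot\theta_j=-\mu-g\,\delta n_j,\qquad \ddot\theta_j=\omega_p^2(\theta_{j+1}-2\theta_j+\theta_{j-1}).
$$

A slowly varying injected current $i$ launches an outgoing wave that travels $\omega_p$ sites per unit time. The density at the end of the lead is therefore shifted by $\delta n=i/\omega_p$. Hence

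$$
\dot\varphi=\frac{g}{\omega_p}(i_{-1}-i_1)=\frac{4J_2\mu}{\omega_p}\sin\varphi=\frac{\omega_p^3}{\Delta^2}\sin\varphi.
$$

This rate is small compared with $\omega_p$, as the slow-injection approximation requires. The DC current (3) drains both leads equally and does not contribute to $\dot\varphi$.

## Solution of the refilling dynamics

A shared pair leaves energy $E_0$ in the central site, and a central pair leaves $\Delta$. The slow change of $\mu_0$ is adiabatic and produces no entropy. This gives the heat equation in Eq. (9).

For $T_0\gg\mu$ the thermal excitations are nearly free particles, so $s_0=\pi mT_0/6$. With $\varphi=\pi$ and $T_R\ll T_0$, the thermal factor of the central site dominates Eq. (3), and

$$
I=\frac{mJ^2T_0}{\mu}\,\frac{(1+\nu)^2}{(1-\nu)^2(1+3\nu)},\qquad
\frac{d}{dt}\frac{\pi mT_0^2}{12}=E_0I.\tag{S9}
$$

Dividing the second equation by $n\dot\nu=I$ eliminates both $t$ and $J$. Since

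$$
\frac{4E_0}{\mu}=5-3\nu-\frac4{1+\nu}=q'(\nu),
$$

integration gives Eq. (10). Substituting this into $\dot\nu=gI/\mu$ gives Eq. (11).

Equation (S9) does not apply during the initial heating to $T_0\sim\mu$. That stage changes $\nu$ by $O(\tilde g)$ and lasts a time $O(\mu/J^2)$. It is therefore a fraction $O(\sqrt{\tilde g})$ of the filling time.

## Harmonic confinement

For $\mu\gg\omega_r$, the level-averaged sum over pair states becomes a phase-space integral. This is the local density approximation applied to Eq. (S6).

For $V<\mu_0$, the local interaction energies are $\mu-V$ and $\mu_0-V$. For $\mu_0<V<\mu$, the central site is locally empty and the resonance condition is $\epsilon+E_R=\mu-V$. This is the uniform problem at $\nu=0$. Using $d^2x=2\pi\,dV/m\omega_r^2$ gives the first term of Eq. (13). For example, the shared pairs contribute

$$
\frac{\pi J^2}{2\omega_r^2}\Big(\frac{\mu\mu_0}{\Delta}+\Delta\Big).
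$$

The trap also allows a lead atom to enter a single excited state of the central site. The overlap integral oscillates rapidly except near the turning point $r=r_e$, where $V=\mu$. There the central site is empty.

Put $x=(r-r_e)/d$, with $\epsilon_e=1/(2md^2)=m\omega_r^2r_ed$. Near the edge the lead wave function is $\sqrt{\epsilon_e/g}\,h(x)$. Here $h$ is the positive solution of $h''=xh+h^3$ that decays as $x\to\infty$ and approaches $\sqrt{-x}$ as $x\to-\infty$ [20].

The energy-normalized radial state of the central site is $\mathrm{Ai}(x)/\sqrt{2\pi r_ed\,\epsilon_e}$. The overlap of the two is $\kappa\sqrt{2\pi r_ed/g}$, where

$$
\kappa=\int_{-\infty}^{\infty}h(x)\,\mathrm{Ai}(x)\,dx,\tag{S10}
$$

with the oscillatory tail cut off smoothly. The golden rule multiplies the squared overlap by $2\pi\cdot2J^2(1+\cos\varphi)$. Using $r_ed=\epsilon_e/m\omega_r^2$ gives the second term of Eq. (13).

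## Range of validity

The following are power-counting estimates, not rigorous error bounds.

*Phase fluctuations.* At finite temperature a 2D layer is a quasicondensate, to which Bogoliubov theory applies locally [19]. The lengths relevant here lie between $(m\mu)^{-1/2}$ and $(mJ)^{-1/2}$. Over this range the phase variance is of order $(\tilde gT/\mu)\ln(\mu/J)$, which is small by Eq. (2). Slower variations in the phase of the central site drop out of Eqs. (4) and (S8). Thermal corrections to $\mu_0$ and $s_0$ are of relative order $\sqrt{\tilde g}\ln(1/\tilde g)$.

*Collision-assisted tunnelling.* A thermal atom tunnels off resonance at a rate $J^2\Gamma/\Delta^2\sim\tilde gJ^2/\mu$. Such atoms have density $\sim mT_0$ and energy $\sim T_0$. Relative to Eq. (S9), they change the current by $O(\tilde g)$ and the heating by $O(\sqrt{\tilde g})$.

*Heating of the leads.* The leads need not be cooled externally. Heat diffuses along them with coefficient $\sim J^2/\Gamma$, and covers $\ell\sim\tilde g^{-3/4}$ sites in the time $t_f$. The energy balance $\ell\,mT_R^2\sim\mu n$ gives $T_R/T_0\sim\tilde g^{3/8}\to0$.

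*Finite size.* The leads must be long enough that radiated sound does not return during the filling. In a box with hard walls, the layer width must greatly exceed $(m\mu)^{-1/2}/\tilde g$. The level spacing is then below $\Gamma$, and emission from the walls is negligible.

*The end of the filling.* The limit (2) is taken at fixed $\nu<1$ and is not uniform as $\nu\to1$. The divergence in Eq. (8) is cut off no later than $\Delta\approx2\omega_p$, where the Josephson oscillation radiates directly into the leads. The excluded interval of $\nu$ shrinks to zero in the limit, and does not affect Eq. (12).
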